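\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\tr}{\operatorname{tr}}

\title{A central limit theorem for the pre-averaged Hayashi-Yoshida estimator under general stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of the integrated covariance of two continuous It\^o semimartingales from noisy observations made at nonsynchronous stopping times. We prove that the pre-averaged Hayashi-Yoshida estimator, with no synchronization of the data, is asymptotically mixed normal at the optimal rate whenever the times satisfy a Lindeberg condition and a law of large numbers on the scale of the pre-averaging window. No predictability of the times and no continuity of the coefficients is required, and second moments of the noise suffice. The known theorem for the refresh-time version of the estimator follows under much weaker hypotheses. We also show that the conditions are sharp. In particular, the critical tail exponents for functional convergence are $4/3$ for the durations and $8/3$ for the noise.
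\end{abstract}

\section{Introduction}

The covariation of two asset prices is a basic input of portfolio selection and risk management, and high-frequency records allow it to be estimated over a single day. Such records have two awkward features. The prices are contaminated by microstructure noise, and the two assets trade at different random times, which may react to the prices themselves. The estimator of Hayashi and Yoshida \cite{HY05} copes with nonsynchronous sampling, and the pre-averaging method of \cite{PV,JLMPV} copes with noise. Christensen, Kinnebrock and Podolskij \cite{CKP} combined them into the \textit{pre-averaged Hayashi-Yoshida estimator}. With about $1/b_n$ observations per unit of time its error is of order $b_n^{1/4}$, which is best possible \cite{GJ}.

For this estimator, Christensen, Podolskij and Vetter \cite{CPV} proved a central limit theorem when the times are deterministic $C^1$ transforms of an equidistant grid and the noise is i.i.d.\ with eight moments. Koike \cite{K} expected that their result would not extend to schemes such as Poisson sampling. He therefore thinned the data along the refresh times of \cite{BNHLS}, and proved a functional stable limit theorem for the modified estimator with random times and endogenous noise. That theorem \cite[Theorem 3.1]{K} assumes strongly predictable times, a mesh $o_p(b_n^{\xi'})$ with $\xi'>9/10$, mean-square H\"older conditions on the volatility, the drift and the noise variance, and eight moments of the noise.

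In \cite{K2} strong predictability is replaced by predictability together with H\"older conditions on the expected durations, and the range of the mesh exponent becomes $\xi'>5/6$. For a different pre-averaging estimator, again on synchronized data, \cite{K3} allows general stopping times and needs slightly more than four moments. It assumes a mesh $o_p(b_n^{\xi'})$ for every $\xi'<1$ and H\"older conditions of some positive order. Estimators for endogenous times in one dimension are studied in \cite{LZZ}.

In this paper we prove the limit theorem for the \textit{unmodified} estimator under general stopping times, including Poisson times and hitting times (Theorem \ref{main}). Apart from the existence of the limits that enter the variance, each sequence of times has to satisfy only two conditions: a law of large numbers on intervals of length $b_n^{1/2}$, and a Lindeberg condition on the lengths of the windows. The volatility, the drift and the sampling intensity are merely measurable, and gaps of length $o(b_n^{1/4})$ are allowed. Since refresh times are just another sampling scheme, the theorem of \cite{K} follows with most of its hypotheses removed (Theorem \ref{refresh}).

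We then show that little more can be hoped for (Propositions \ref{sharp} and \ref{counter}). The Lindeberg condition is necessary for deterministic times. For renewal sampling, functional convergence holds if and only if the durations have tail $o(x^{-4/3})$. For i.i.d.\ noise, a finite variance gives finite-dimensional convergence, while functional convergence holds if and only if the tail is $o(x^{-8/3})$. A law of large numbers on all scales coarser than $b_n^{1/2}$ is not enough. Finally, with endogenous noise the refresh-time estimator can be inconsistent when the unmodified one satisfies the limit theorem. We do not prove that the Lindeberg condition is necessary for every endogenous scheme, and we do not treat jumps or Studentization.

As in \cite{HY11,K}, we write the error as a stochastic integral and apply Jacod's theorem \cite{J97}. The kernel in the asymptotic variance is the one found in \cite{CPV} for deterministic grids. The new point is an exact formula for the integrand as an average of increments over intervals that look backwards in time. The left ends of these intervals are not stopping times, but they can be located pathwise, and this makes predictability unnecessary.

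Section \ref{setting} describes the model and Section \ref{results} states the results. Section \ref{stable} reduces the main theorem to three lemmas. Section \ref{topics} gives examples and the sharpness results. The remaining proofs are in Sections \ref{pf1}--\ref{pf5}.

\section{The setting}\label{setting}

Let $(\Omega,\mathcal F,\mathbf F,P)$ be a stochastic basis, and let $\mathbf F^{(0)}$ be a smaller filtration which carries everything except the exogenous noise. Both satisfy the usual conditions. We write $E_0$ and $P_0$ for conditioning on $\mathcal F^{(0)}=\bigvee_t\mathcal F^{(0)}_t$.

Let $(X,Z^X,Y,Z^Y)$ be an $\mathbf F^{(0)}$-adapted continuous $\mathbf F$-semimartingale with drift $\int\mathsf a_sds$ and quadratic covariation $\int c_sds$. Here $\mathsf a$ and $c$ are $\mathbf F^{(0)}$-progressive, and $\int_0^t|\mathsf a_s|^2ds<\infty$ for all $t$. The entries of $c$ are written $[X]'$, $[X,Y]'$ and so on, and we put $\cc=1+\tr c$.

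Let $b_n\to0$ be positive numbers. For each $n$ we have two strictly increasing sequences $(S^i)_{i\ge0}$ and $(T^j)_{j\ge0}$ of finite $\mathbf F^{(0)}$-stopping times which tend to infinity. Their counting processes are $N^1$ and $N^2$, and $N^{12}$ counts their common points. With $S^{-1}=T^{-1}=0$, the data are
\begin{equation}\label{data}
\sX_i=X_{S^i}+b_n^{-1/2}\int_{S^{i-1}}^{S^i}\iota^X_sdZ^X_s+\epsilon^X_{S^i},\qquad
\sY_j=Y_{T^j}+b_n^{-1/2}\int_{T^{j-1}}^{T^j}\iota^Y_sdZ^Y_s+\epsilon^Y_{T^j}.
\end{equation}
The processes $\iota^X,\iota^Y$ are $\mathbf F^{(0)}$-predictable, take values in $\{0,1\}$ and may depend on $n$. The model of \cite{K} is the case $\iota^X=\iota^Y=1$. The indicators let us treat thinned data as well.

At each sampling time $\tau$, the vector $\epsilon_\tau=(\epsilon^X_\tau,\epsilon^Y_\tau)$ is $\mathcal F_\tau$-measurable, and its conditional law given $\mathcal F^{(0)}\vee\mathcal F_{\tau-}$ is $Q_\tau$ (with $\mathcal F_{0-}$ trivial). Here $(Q_t)$ is an $\mathbf F^{(0)}$-progressive family of centered laws on $\mathbb R^2$ with covariance matrices $\Psi_t$. This is the only property of the usual product construction that we use. In particular, errors at different times are independent under $P_0$.

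Throughout, $h=b_n^{1/2}$, and $k=k_n$ are integers with $kh\to\theta\in(0,\infty)$. The weight $g$ is a Lipschitz function on $\mathbb R$ which vanishes outside $(0,1)$, such that $g'$ has bounded variation and $\psi:=\int g\ne0$. Put $\overline\sX^i=\sum_{a=1}^{k-1}g(a/k)(\sX_{i+a}-\sX_{i+a-1})$, and define $\overline\sY^j$ likewise.

\begin{Def}[\cite{CKP}]
With $\bar K^{ij}=1\{S^i<T^{j+k},\ T^j<S^{i+k}\}$, the pre-averaged Hayashi-Yoshida estimator is
\[
PHY^n_t=\frac1{(\psi k)^2}\sum_{i,j\ge0}\overline\sX^i\,\overline\sY^j\bar K^{ij}1\{S^{i+k}\vee T^{j+k}\le t\}.
\]
\end{Def}

The modification of \cite{K} is as follows. Put $\widehat S^0=S^0$, $\widehat T^0=T^0$ and $R^j=\widehat S^j\vee\widehat T^j$, where for $j\ge1$ the times $\widehat S^j$ and $\widehat T^j$ are the first points of the two sequences strictly after $R^{j-1}$. Starting from the model with $\iota^X=\iota^Y=1$, let $\widehat{PHY}{}^n$ be the estimator computed from the observations at $(\widehat S^j)$ and $(\widehat T^j)$ only. We denote by $\check I^j=(\check S^j,\widehat S^j]$ and $\check J^j=(\check T^j,\widehat T^j]$ the intervals of the original designs that end at $\widehat S^j$ and $\widehat T^j$.

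\section{Main results}\label{results}

We first introduce the mode of convergence in our law of large numbers. For $\delta>0$, the intervals $\Delta_r=((r-1)\delta h,r\delta h]$, $r\ge1$, are called \textit{cells}.

\begin{Def}
For random signed measures $\mu_n$ and a process $f$ with locally integrable paths, we write $\mu_n\lto f$ if
\[
\sum_{r\le t/(\delta h)}\Big|\mu_n(\Delta_r)-\int_{\Delta_r}f_sds\Big|\to^p0\qquad\text{for all }t,\delta>0.
\]
\end{Def}

\begin{lem}\label{weights}
{\rm(a)} If $\mu_n\ge0$, $\mu_n\lto f$, and c\`adl\`ag processes $F^n$ converge to $F$ in probability for the Skorokhod topology, then $F^n\mu_n\lto Ff$.

{\rm(b)} If $0\le\iota^n\le1$, $\iota^nds\lto f$ and $\mathsf b$ has locally integrable paths, then $\mathsf b\,\iota^nds\lto\mathsf bf$.
\end{lem}

\begin{proof}
Passing to subsequences, we argue pathwise. Both claims hold when the multiplier is a fixed step function, because only finitely many cells contain a jump and their masses tend to zero. For (b), approximate $\mathsf b$ in $L^1$. In (a) the $F^n$ are uniformly bounded on $[0,t]$. Given $\eta>0$, they are eventually within $\eta$ of one step function outside finitely many intervals, over which $f$ has integral less than $\eta$.
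\end{proof}

We impose two conditions on the sampling and one or two on the noise. All the limits in [S1] are progressive processes.
\begin{enumerate}
\item[{[S1]}] (i) $b_ndN^l\lto1/G^l$ for $l=1,2$, where $0<G^l<\infty$.

(ii) $b_n\Psi^{ll}dN^l\lto\upsilon^{ll}$ for $l=1,2$, and $b_n\Psi^{12}dN^{12}\lto\upsilon^{12}$.

(iii) $\iota^Xds\lto\pi^1$, $\iota^Yds\lto\pi^2$ and $\iota^X\iota^Yds\lto\pi^{12}$.

\item[{[S2]}] Let $L^S_m=\int_0^t1\{S^{(m-1)k}<s\le S^{mk}\}\cc_sds$ for $m\ge0$, with $S^{-k}=0$. For all $t,\eta>0$,
\[
\lim_{A\to\infty}\limsup_{n\to\infty}P\Big(h^{-1}\sum_m(L^S_m)^21\{L^S_m>Ah\}>\eta\Big)=0,
\]
and the same holds for $(T^j)$.

\item[{[N1]}] There are $\mathbf F^{(0)}$-stopping times increasing to infinity such that, strictly before each of them, $\int|z|^21\{|z|>A\}Q_s(\omega,dz)\to0$ as $A\to\infty$, uniformly in $(\omega,s)$.

\item[{[N2]}] For every $t$, the largest $|\epsilon_\tau|$ over the sampling times $\tau\le t$ is $o_p(b_n^{-3/8})$.
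\end{enumerate}

\begin{rmk}
Condition [S1](iii) is void when $\iota^X=\iota^Y=1$. If $\Psi$ is c\`adl\`ag, Lemma \ref{weights} gives $\upsilon^{ll}=\Psi^{ll}/G^l$. Only the limit $\upsilon^{12}$ then involves the two sequences jointly, and it is zero if they have no common points after time $0$. For equidistant times, [S2] is equivalent to $\int_0^t|c_s|^2ds<\infty$ for all $t$, as in the theory of realized volatility \cite[Theorem 5.4.2]{JP}. Under [S1](i), a locally bounded moment of order greater than $8/3$ implies both [N1] and [N2].
\end{rmk}

To describe the variance, define at each time $s$, which we omit from the notation,
\begin{equation}\label{phi}
\varphi(x)=\psi^{-2}\iint g(u)g(v)\,1\{-\theta G^2<x+\theta G^1u-\theta G^2v<\theta G^1\}\,du\,dv
\end{equation}
and $\hat\varphi(z)=\int e^{-izx}\varphi(x)dx$. Put
\begin{gather*}
\Sigma^{11}=(G^1)^2(\upsilon^{11}+\pi^1[Z^X]'),\qquad \Sigma^{22}=(G^2)^2(\upsilon^{22}+\pi^2[Z^Y]'),\\
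\Sigma^{12}=G^1G^2(\upsilon^{12}+\pi^{12}[Z^X,Z^Y]'),\qquad \Lambda=G^1\pi^1[Z^X,Y]'-G^2\pi^2[X,Z^Y]',
\end{gather*}
and let $w\ge0$ be given by
\begin{equation}\label{avar}
w^2=\frac1{2\pi}\int_{\mathbb R}\Big\{|\hat\varphi(z)|^2\big([X]'+z^2\Sigma^{11}\big)\big([Y]'+z^2\Sigma^{22}\big)+\hat\varphi(z)^2\big([X,Y]'+iz\Lambda+z^2\Sigma^{12}\big)^2\Big\}dz.
\end{equation}
If $g(x)=g(1-x)$ or $G^1=G^2$, then $\varphi$ is even. With $\kappa_r=\int(\varphi^{(r)})^2$, Plancherel's identity then gives
\begin{align}
w^2={}&\kappa_0\{[X]'[Y]'+([X,Y]')^2\}+\kappa_2\{\Sigma^{11}\Sigma^{22}+(\Sigma^{12})^2\}\nonumber\\
&+\kappa_1\{[X]'\Sigma^{22}+[Y]'\Sigma^{11}+2[X,Y]'\Sigma^{12}-\Lambda^2\}.\label{avar2}
\end{align}

\begin{thm}\label{main}
Suppose that {\rm[S1]}, {\rm[S2]} and {\rm[N1]} hold. Then $\int_0^tw_s^2ds<\infty$ a.s.\ for every $t$. Let $\widetilde W$ be a standard Wiener process independent of $\mathcal F$.
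\begin{enumerate}[\normalfont(a)]
\item We have
\[
b_n^{-1/4}\big(PHY^n-[X,Y]\big)\longrightarrow\int_0^\cdot w_s\,d\widetilde W_s
\]
stably in law, in the sense of finite-dimensional distributions.
\item If {\rm[N2]} also holds, the convergence holds stably in law in $\mathbb D(\mathbb R_+)$.
\end{enumerate}
\end{thm}

Next we give the consequence for the refresh-time estimator, in the language of \cite{K}. Let $(R^j)_{j\geq0}$ be any strictly increasing sequence of finite stopping times of a filtration $\mathbf H^n$, tending to infinity. Put $R^{-1}=0$ and $\Gamma_j=R^j-R^{j-1}$. We say that variables $(y_j)_{j\ge1}$ \textit{track} a c\`adl\`ag adapted process $F$ if $y_j=F^n_{R^{j-1}}$ for all but a tight number of $j$, where $F^n\to F$ in probability for the Skorokhod topology.
\begin{enumerate}
\item[{[D]}] (i) For some $\rho>1$ and all $t$, $\max_{j\ge1:R^{j-1}\le t}E[(\Gamma_j/b_n)^\rho|\mathcal H^n_{R^{j-1}}]$ is tight.

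(ii) $E[\Gamma_j/b_n|\mathcal H^n_{R^{j-1}}]$ tracks a process $G$ such that $G$ and $G_-$ never vanish.

(iii) $\sum_{j\ge0}(R^j\wedge t-R^{j-1}\wedge t)^2=o_p(b_n^{1/2})$ for all $t$.
\end{enumerate}
When $(R^j)$ are the refresh times, we require all the $S^i$ and $T^j$ to be $\mathbf H^n$-stopping times. For endogenous noise we also need the following condition, in which $\check I^j*\check J^j=(\check I^j\cap\check J^j)\cup(\check I^{j+1}\cap\check J^j)\cup(\check I^j\cap\check J^{j+1})$.
\begin{enumerate}
\item[{[E]}] (i) The conditional means of $|\check I^j|/b_n$, $|\check J^j|/b_n$ and $|\check I^j*\check J^j|/b_n$, given $\mathcal H^n_{\widehat S^{j-1}}$, $\mathcal H^n_{\widehat T^{j-1}}$ and $\mathcal H^n_{R^{j-1}}$ respectively, track processes $F^1$, $F^2$ and $F^{1*2}$. The first two variables satisfy a conditional moment bound as in [D](i).

(ii) For each $t$, with probability tending to one, the indicators of $\bigcup_j\check I^j$ and $\bigcup_j\check J^j$ coincide on $[0,t]$ with $\mathbf F^{(0)}$-predictable processes.
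\end{enumerate}

\begin{thm}\label{refresh}
Suppose that $c$ is locally bounded, $\Psi$ is c\`adl\`ag, {\rm[N1]} holds, the refresh times satisfy {\rm[D]}, and $P(\widehat S^j=\widehat T^j|\mathcal H^n_{R^{j-1}})$ tracks a process $\chi$. Suppose also that either $Z^X=Z^Y=0$ or {\rm[E]} holds. Then statements {\rm(a)} and {\rm(b)} of Theorem \ref{main} hold for $\widehat{PHY}{}^n$. The variance is \eqref{avar2} with $G^1=G^2=G$ and
\begin{gather*}
\Sigma^{11}=G(\Psi^{11}+F^1[Z^X]'),\qquad\Sigma^{22}=G(\Psi^{22}+F^2[Z^Y]'),\\
\Sigma^{12}=G(\chi\Psi^{12}+F^{1*2}[Z^X,Z^Y]'),\qquad\Lambda=F^1[Z^X,Y]'-F^2[X,Z^Y]'.
\end{gather*}
\end{thm}

\begin{rmk}
Theorem \ref{refresh} contains \cite[Theorem 3.1]{K}. In the notation used there, $\varphi(x)=\psi^{-2}\psi_{g,g}(x/(\theta G))$, so the variances agree. The tracking and moment hypotheses are those of condition [A1$'$] there, now with arbitrary exponents greater than $1$. Condition [D](iii) follows from the mesh condition of \cite{K}.

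Strong predictability says that the sampling times are stopping times of $(\mathcal F^{(0)}_{(t-d_n)_+})$, where $d_n$ dominates the mesh. In that case $\check S^j\vee(\widehat S^j-d_n)$ is an $\mathbf F^{(0)}$-stopping time. With probability tending to one it equals $\check S^j$ for all $j$ with $\widehat S^j\le t$, and the same holds for $\check T^j$. This gives [E](ii).
\end{rmk}

\section{Stable convergence of the estimation error}\label{stable}

In this section we derive Theorem \ref{main} from three lemmas. By localization (set the errors to zero from a stopping time of [N1] onwards) we assume that the convergence in [N1] is uniform on $\Omega\times\mathbb R_+$. In particular $\Psi$ is bounded. The letter $C$ denotes constants that do not depend on $n$. From now on we put $S^i=T^i=i$ for $i<0$. Errors with a negative index are zero, and all processes are constant on $(-\infty,0)$. This does not change \eqref{data}.

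Let
\[
\mathcal U^X_s=\int_0^s\iota^X_udZ^X_u+h\sum_{i\ge0}\epsilon^X_{S^i}1\{S^i\le s\},
\]
so that $\sX_i=X_{S^i}+h^{-1}(\mathcal U^X_{S^i}-\mathcal U^X_{S^{i-1}})$. Define $\mathcal U^Y$ likewise and put
\[
V=(V^1,V^2,V^3,V^4)=(X,\mathcal U^X,Y,\mathcal U^Y),\qquad\iota=\operatorname{diag}(1,\iota^X,1,\iota^Y).
\]
The drift of $V$ is $\int\iota\mathsf a\,ds$, and we call its local martingale part $M$.

Let $\bC^n$ be $\int\iota c\iota\,ds$ plus the following terms: $b_n\int\Psi^{11}dN^1$ in the entry $(2,2)$, $b_n\int\Psi^{22}dN^2$ in the entry $(4,4)$, and $b_n\int\Psi^{12}dN^{12}$ in the entries $(2,4)$ and $(4,2)$. Then $[M]-\bC^n$ is a local martingale. By [S1] and Lemma \ref{weights}(b), $d\bC^n\lto\bC$ for a matrix process $\bC$. For example, $\bC^{23}=\pi^1[Z^X,Y]'$ and $\bC^{24}=\upsilon^{12}+\pi^{12}[Z^X,Z^Y]'$.

Define the weights $\gamma^0_a=g(a/k)/\sum_pg(p/k)$ and $\gamma^1_a=(\gamma^0_a-\gamma^0_{a+1})/h$ for $a\in\mathbb Z$. They vanish unless $0\le a<k$, and
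\begin{equation}\label{gam}
\sum_a\gamma^0_a=1,\qquad\sum_a\gamma^1_a=0,\qquad\max_a|\gamma^\alpha_a|+\sum_a|\gamma^\alpha_{a+1}-\gamma^\alpha_a|\le C/k.
\end{equation}
Moreover $k\gamma^\alpha_{\lfloor ku\rfloor}\to g_\alpha(u)$ boundedly and a.e., where $g_0=g/\psi$ and $g_1=-g'/(\theta\psi)$.

Let $\nu(u)=\max\{i:S^i\le u\}$. For $s\in(T^{q-1},T^q]$ and $\beta\in\{0,1\}$ put
\begin{equation}\label{H}
H^{(3+\beta)}_s=\sum_{\alpha=0}^1\sum_{a,b=0}^{k-1}\gamma^\alpha_a\gamma^\beta_b\big(V^{1+\alpha}_{s-}-V^{1+\alpha}_{\tau_{ab}(s)}\big),\qquad\tau_{ab}(s)=S^{\nu(T^{q-b-1})-k+a}.
\end{equation}
Thus $\tau_{ab}(s)$ is found by going back from $s$ through $b+1$ points of $T$, and then through about $k-a$ points of $S$. Define $H^{(1)}$ and $H^{(2)}$ by exchanging the roles of the two assets. The $\mathbb R^4$-valued process $H$ is predictable, and we set
\[
\bM^n=h^{-1/2}\int_0^\cdot H_s^\top dV_s.
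\]

\begin{lem}\label{reduce}
Under the assumptions of Theorem \ref{main}, $h^{-1/2}(PHY^n_t-[X,Y]_t)-\bM^n_t\to^p0$ for every $t$. Under {\rm[N2]} the convergence is uniform on compact sets.
\end{lem}

The next lemma is a uniform integrability statement. It concerns the measures
\begin{align*}
\mm_n(ds)&=\cc_sds+b_ndN^1_s+b_ndN^2_s,\\
\mathcal E_n(ds)&=h^{-1}\big\{|H_s|^2\cc_sds+b_n|H^{(2)}_s|^2dN^1_s+b_n|H^{(4)}_s|^2dN^2_s\big\}.
\end{align*}
Note that $h^{-1}H^\top d\bC^nH\le C\mathcal E_n$. The \textit{truncated errors} are $\epsilon'=\epsilon1\{|\epsilon|\le h^{-1/8}\}-E_0[\epsilon1\{|\epsilon|\le h^{-1/8}\}]$. By [N1] their conditional covariances differ from $\Psi$ by $o(1)$ uniformly, so truncation does not change the limit $\bC$.

\begin{lem}\label{ui}
Under the assumptions of Theorem \ref{main}, the following hold for every $t$. Parts {\rm(a)} and {\rm(b)} hold for both the original and the truncated errors.
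\begin{enumerate}[\normalfont(a)]
\item $\mathcal E_n([0,t])$ is tight.
\item For each $\eta>0$ there is $\eta'>0$ such that, for all $\mathcal F^{(0)}$-measurable random functions $f_n:[0,t]\to[0,1]$,
\[
\limsup_nP\Big(\int f_nd\mathcal E_n>\eta\Big)\le\eta+\limsup_nP\Big(\int f_nd\mm_n>\eta'\Big).
\]
\item Truncating the errors changes $\bM^n$ by $o_p(1)$, uniformly on $[0,t]$. After truncation, $\sup_{s\le t}|H_s|=O_p(h^{-1/8})$.
\end{enumerate}
\end{lem}

\begin{lem}\label{bracket}
Under the assumptions of Theorem \ref{main}, and with truncated errors, the following hold for every $t$.
\begin{enumerate}[\normalfont(a)]
\item $h^{-1}\int_0^tH^\top d\bC^nH\to^p\int_0^tw_s^2ds$, and the limit is finite.
\item If $\mathsf b$ is a measurable $\mathbb R^4$-valued process with $\int_0^t|\mathsf b_s|^2\cc_s^{-1}ds<\infty$, then
\[
\sup_{u\le t}\Big|h^{-1/2}\int_0^uH_s^\top\iota_s\mathsf b_s\,ds\Big|\to^p0.
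\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
We use Jacod's theorem (\cite{J97}; \cite[Theorem IX.7.3]{JS}) in the following form. Let $\widetilde\bM^n$ be local martingales starting at $0$ whose jumps are bounded by constants tending to $0$. Suppose that $\langle\widetilde\bM^n\rangle_t\to^p\int_0^tw_s^2ds$ and $\langle\widetilde\bM^n,\mathsf N\rangle_t\to^p0$ for every $t$ and every bounded martingale $\mathsf N$. Then $\widetilde\bM^n\to\int w\,d\widetilde W$ stably in $\mathbb D(\mathbb R_+)$.

By Lemmas \ref{reduce} and \ref{ui}(c), it suffices to treat $\bM^n$ with truncated errors. Lemma \ref{bracket}(b) with $\mathsf b=\mathsf a$ removes the drift. By Lemma \ref{ui}(c) we may replace $H$ by $H1\{|H|\le h^{-1/4}\}$. We are left with the local martingale $\widetilde\bM^n=h^{-1/2}\int H^\top dM$, whose jumps are at most $Ch^{1/8}$.

The bracket $\langle\widetilde\bM^n\rangle$ is the compensator of $h^{-1}\int H^\top d\bC^nH$, an increasing process with jumps at most $Ch^{1/2}$. By Lenglart's inequality \cite[Lemma I.3.30]{JS}, $\langle\widetilde\bM^n\rangle_t$ and $[\widetilde\bM^n]_t$ are tight. The difference between the increasing process and its compensator has predictable bracket at most $Ch^{1/2}\langle\widetilde\bM^n\rangle$, so it tends to zero. Lemma \ref{bracket}(a) now gives $\langle\widetilde\bM^n\rangle_t\to^p\int_0^tw_s^2ds$.

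Let $\mathsf N$ be a bounded martingale, and let $\int\mathsf b\,ds$ be the covariation of $(X,Z^X,Y,Z^Y)$ with $\mathsf N$. By the Kunita-Watanabe inequality, $\int_0^t|\mathsf b|^2\cc^{-1}ds<\infty$. Hence the continuous part of $[\widetilde\bM^n,\mathsf N]$ tends to zero by Lemma \ref{bracket}(b). For the jumps and any $\eta>0$,
\[
\sum_{s\le t}|\Delta\widetilde\bM^n_s\Delta\mathsf N_s|\le[\widetilde\bM^n]_t^{1/2}\Big(\sum_{s\le t}|\Delta\mathsf N_s|^21\{|\Delta\mathsf N_s|\le\eta\}\Big)^{1/2}+Ch^{1/8}\sum_{s\le t}1\{|\Delta\mathsf N_s|>\eta\}.
\]
So the left side tends to zero in probability. Its jumps are at most $Ch^{1/8}$, and therefore its compensator also tends to zero. Thus $\langle\widetilde\bM^n,\mathsf N\rangle_t\to^p0$.
\end{proof}

\section{Examples and sharpness of the conditions}\label{topics}

\subsection{Conditions on the durations}

The following proposition is proved in Section \ref{pf4}. It can be applied to $(S^i)$ and $(T^j)$ separately, each with its own filtration.

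\begin{prop}\label{dur}
If a sequence $(R^j)$ satisfies {\rm[D]}, then $b_n\sum_j\dirac_{R^j}\lto1/G$, where $\dirac$ denotes a Dirac mass. If in addition $c$ is locally bounded, then $(R^j)$ satisfies {\rm[S2]}. Condition {\rm[D](iii)} follows from {\rm[D](i)--(ii)} when $\rho>4/3$ and $R^0=o_p(b_n^{1/4})$.
\end{prop}

\subsection{Renewal sampling and hitting times}\label{examples}

Let $S^i=b_n(\mathsf d_1+\dots+\mathsf d_i)$, where the $\mathsf d_i$ are positive and i.i.d.\ with $x^{4/3}P(\mathsf d_1>x)\to0$. Then [D](i)--(ii) hold with $\rho=5/4$ and $G=E\mathsf d_1$. For $y=b_n^{-3/4}$ we have $P(\mathsf d_1>y)=o(b_n)$ and $E(\mathsf d_1\wedge y)^2=o(b_n^{-1/2})$, and this gives [D](iii).

In particular, suppose that $c$ is locally bounded, $\Psi$ is c\`adl\`ag, [N1] holds and $\iota^X=\iota^Y=1$. Then Theorem \ref{main} applies to two independent Poisson schemes with intensities $p_1/b_n$ and $p_2/b_n$, with
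\[
G^l=1/p_l,\qquad\upsilon^{ll}=p_l\Psi^{ll},\qquad\upsilon^{12}=0,\qquad\pi^1=\pi^2=\pi^{12}=1.
\]

For an endogenous example, let $X=Y$ be a local martingale with $[X]_\infty=\infty$, and let $Z^X=Z^Y=0$. Suppose that $[X]'$ is locally bounded away from zero, but otherwise arbitrary. Fix $u,v>0$, and let $S^0=0$ and $S^i=T^i$ be the successive times at which $X$ has moved by $-uh$ or $vh$. The variables $\xi_i=([X]_{S^i}-[X]_{S^{i-1}})/b_n$ are i.i.d.\ with mean $uv$ and have an exponential moment.

Lemma \ref{marks} below gives $b_n\sum(\xi_i-uv)\dirac_{S^{i-1}}\lto0$. The sampling intervals that contain an endpoint of a cell have total $[X]$-mass $O_p(h\log(1/h))$. Hence [S1](i) holds with $G^l=uv/[X]'$. Since $\sum_m(L^S_m)^4=O_p(h^3)$, condition [S2] holds too.

\subsection{Sharpness}

The next two propositions are proved in Section \ref{pf5}. Brownian motions are standard.

\begin{prop}\label{sharp}
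Let $Z^X=Z^Y=0$.
\begin{enumerate}[\normalfont(a)]
\item Let $X$ and $Y$ be independent Brownian motions, observed without noise at deterministic times which satisfy {\rm[S1](i)} and $S^k\vee T^k=O(h)$. Then the conclusion of Theorem \ref{main}{\rm(a)} holds if and only if {\rm[S2]} holds.
\item Let $b_n=1/n$. Let $X=Y$ be a Brownian motion, observed without noise at $S^i=T^i=(\mathsf d_1+\dots+\mathsf d_i)/n$. Here the $\mathsf d_i$ are positive, i.i.d., integrable and independent of $X$. Then $n^{1/4}(PHY^n-[X,Y])$ converges in law in $\mathbb D(\mathbb R_+)$ to a continuous process if and only if $x^{4/3}P(\mathsf d_1>x)\to0$ as $x\to\infty$.
\item Let $b_n=1/n$. Let $X=Y$ be a Brownian motion, observed at $S^i=T^i=i/n$. Let the errors $\epsilon^X=\epsilon^Y$ be i.i.d., centered, of finite variance and independent of $X$. Then the conclusion of Theorem \ref{main}{\rm(a)} holds. Convergence in $\mathbb D(\mathbb R_+)$ to a continuous process holds if and only if $x^{8/3}P(|\epsilon^X|>x)\to0$ as $x\to\infty$.
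\end{enumerate}
\end{prop}

\begin{prop}\label{counter}
\begin{enumerate}[\normalfont(a)]
\item For a Brownian motion $X=Y$ observed without noise, there are stopping times $S^i=T^i$ with the following properties. They satisfy {\rm[S2]}. They satisfy {\rm[S1](i)} with the cell length $\delta h$ replaced by any $\ell_n\to0$ such that $\ell_n/h\to\infty$. Yet $(b_n^{-1/4}(PHY^n_1-1),X_1)$ converges in law to a Gaussian vector whose components have covariance $2/3$. So there is no stable limit of the form $\int w\,d\widetilde W$.
\item There is a model with $X=0$ and $Y$ a Brownian motion which satisfies all the hypotheses of Theorem \ref{refresh} except {\rm[E](ii)}, and in which
\[
\widehat{PHY}{}^n_t\to^p\frac1{2\sqrt\pi}\int_0^t\cos Y_s\,ds.
\]
Theorem \ref{main} applies to the unmodified estimator in this model.
\end{enumerate}
\end{prop}

\begin{rmk}
Part (a) transfers to the present setting the limiting bias which Fukasawa \cite{Fu} found for realized volatility. The model in (b) meets every hypothesis of \cite[Theorem 3.1(b)]{K} except strong predictability, and it also meets conditions [H1]--[H6] of \cite{K2}. Hence, for the refresh-time estimator with endogenous noise, strong predictability cannot simply be deleted. The reason is that the indicator of $\check I^j$ need not be adapted, contrary to \cite[Lemma 4.1]{K}. Under strong predictability, [E](ii) repairs this.
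\end{rmk}

\section{Proof of Lemma \ref{reduce}}\label{pf1}

Fix $t$. By [S1](i), $N^1_t+N^2_t=O_p(k^2)$. Put $\sigma_0=0$, and let $\sigma_m$ be the first time $u$ at which $(\sigma_{m-1},u]$ contains at least $k$ points of each sequence. We call $B_m=(\sigma_{m-1},\sigma_m]$ a \textit{block}. It contains at least $k$ points of both sequences, and exactly $k$ points of one of them. Only $O_p(1/h)$ blocks meet $[0,t]$, and sums over $m$ run over these.

Let $L_m=\int_{B_m\cap[0,t]}\cc_sds$. Let $\omega_m$ be the oscillation on $B_m\cap[0,t]$ of the continuous process $(X,\int\iota^XdZ^X,Y,\int\iota^YdZ^Y)$, and put $\omega_*=\max_m\omega_m$.

\begin{lem}\label{blocks}
The condition displayed in {\rm[S2]} holds for the $L_m$. Moreover, $\sum_m\omega_m^4=O_p(h)$ and $\omega_*=o_p(h^{1/4})$.
\end{lem}

\begin{proof}
A block with exactly $k$ points of $S$ is covered by two of the intervals $(S^{(m-1)k},S^{mk}]$, and each of these intervals meets at most two blocks. The same is true of $T$, so the first claim follows from [S2]. It implies $\sum L_m^2=O_p(h)$ and $\max L_m=o_p(h^{1/2})$, and hence $\sum L_m^3=o_p(h^{3/2})$.

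The drift contributes at most $(L_m\int_0^t|\mathsf a_s|^2ds)^{1/2}$ to $\omega_m$. For the martingale part, let $p\in\{4,6\}$ and regard both sums below as processes in $t$. By the Burkholder-Davis-Gundy inequality, the sum of the $p$-th powers of its oscillations is dominated, in Lenglart's sense, by the continuous process $C\sum L_m^{p/2}$. Therefore $\sum\omega_m^4=O_p(h)$ and $\sum\omega_m^6=o_p(h^{3/2})$.
\end{proof}

\noindent\textit{Step 1: an exact identity.} For $i\in\mathbb Z$ put
\[
x^i_u=\sum_{\alpha=0}^1\sum_a\gamma^\alpha_a\big(V^{1+\alpha}_{S^{i+a}\wedge u}-V^{1+\alpha}_{S^{i+a-1}\wedge u}\big),
\]
and define $y^j_u$ likewise. If $i\ge0$ and $S^{i+k}\le u$, summation by parts gives $x^i_u=\overline\sX^i/\sum_pg(p/k)$. The process $x^i$ moves only during $(S^{i-1},S^{i+k-1}]$, and $\sum_ix^i=X-X_0$ by \eqref{gam}. Let
\[
\widetilde K^{ij}=1\{S^{i-1}<T^{j+k},\ T^{j-1}<S^{i+k}\},\qquad\Pi_u=\sum_{i,j\in\mathbb Z}\widetilde K^{ij}x^i_uy^j_u.
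\]
We claim that
\begin{equation}\label{identity}
\Pi=[X,Y]+h^{1/2}\bM^n.
\end{equation}

Write $x^iy^j=[x^i,y^j]+\int x^i_-dy^j+\int y^j_-dx^i$, counting a jump at time $0$ in the bracket. The bracket vanishes when $\widetilde K^{ij}=0$. So the brackets add up to $[\sum_ix^i,\sum_jy^j]=[X,Y]$.

The first integral vanishes when $S^{i-1}\ge T^{j+k}$. In front of it we may therefore replace $\widetilde K^{ij}$ by $1\{i>\nu(T^{j-1})-k\}$. This indicator is known at time $T^{j-1}$, before $y^j$ starts to move, so it can be taken inside the integral. For $s>T^{j-1}$, telescoping gives
\[
\sum_{i>\nu(T^{j-1})-k}x^i_{s-}=\sum_{\alpha,a}\gamma^\alpha_a\big(V^{1+\alpha}_{s-}-V^{1+\alpha}_{S^{\nu(T^{j-1})-k+a}}\big).
\]
On $(T^{q-1},T^q]$ we have $dy^j=\sum_\beta\gamma^\beta_{q-j}dV^{3+\beta}$. Summing over $j=q-b$ yields $\int H^{(3)}dV^3+\int H^{(4)}dV^4$. The second integrals are symmetric, and \eqref{identity} follows.

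\medskip\noindent\textit{Step 2: the edges.} Let $PHY^\circ$ be the estimator with $\psi k$ replaced by $\sum_pg(p/k)=\psi k+O(1)$. Since $PHY^n=(1+O(h))PHY^\circ$, and $\sup_{u\le t}|\bM^n_u|=O_p(1)$ by Lemma \ref{ui} (whose proof uses only Lemma \ref{blocks} from this section), it suffices to compare $PHY^\circ$ with $\Pi$. Put
\[
\zeta^X_i=k^{-1}\max_{0\le r<k}\Big|\sum_{a=0}^r\epsilon^X_{S^{i+a}}1\{S^{i+a}\le t\}\Big|.
\]
By Doob's inequality, $E_0(\zeta^X_i)^2\le Ch$. For fixed $j$, the set of $i$ with $\widetilde K^{ij}=1$ is an interval $(i_0,i_1]$, and $[S^{i_0},S^{i_1+k}]$ meets a bounded number of blocks. Summation by parts and \eqref{gam} give, for $u\le t$,
\begin{equation}\label{edge}
k|x^i_u|\le C(\omega_*+\zeta^X_i),\qquad\Big|\sum_i\widetilde K^{ij}x^i_u\Big|\le C(\omega_*+\zeta^X_{i_0}+\zeta^X_{i_1}).
\end{equation}
For the second bound we first telescope in $i$. The symmetric bounds hold for $y^j$.

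The difference $\Pi_u-PHY^\circ_u$ has two parts. The first consists of the pairs with $i,j\ge0$, $S^{i+k}\vee T^{j+k}\le u$ and $\widetilde K^{ij}\ne\bar K^{ij}$. For these, either $S^{i-1}<T^{j+k}\le S^i$ or $T^{j-1}<S^{i+k}\le T^j$. So there are at most $N^1_t+N^2_t$ such pairs as $u$ runs over $[0,t]$. The supremum of this part over $u\le t$ has $E_0$-expectation at most $Ck^{-2}(N^1_t+N^2_t)(\omega_*^2+h)=o_p(h^{1/2})$.

The second part consists of the pairs with $i\in\mathcal I_u$ or $j\in\mathcal J_u$. Here $\mathcal I_u=\{i:-k<i<0\text{ or }S^{i-1}<u<S^{i+k}\}$, and $\mathcal J_u$ is defined likewise. These sets are $\mathcal F^{(0)}$-measurable and have at most $2k$ elements each. This part equals
\[
\sum_{j\in\mathcal J_u}y^j_u\sum_i\widetilde K^{ij}x^i_u+\sum_{i\in\mathcal I_u}x^i_u\sum_j\widetilde K^{ij}y^j_u-\sum_{i\in\mathcal I_u,\,j\in\mathcal J_u}\widetilde K^{ij}x^i_uy^j_u.
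\]
For fixed $u$, by \eqref{edge}, its absolute value has $E_0$-expectation at most $C(\omega_*^2+h)=o_p(h^{1/2})$. This proves the first assertion of the lemma.

Uniformly in $u\le t$, the second part is at most $C(\omega_*+\max_i\zeta^X_i)(\omega_*+\max_j\zeta^Y_j)$. It remains to show that $\max_i\zeta^X_i=o_p(h^{1/4})$ under [N2]. We use the maximal form of Bennett's inequality \cite{Fr}: if $\xi_i\le y$ are independent, $E\xi_i\le0$ and $\sum E\xi_i^2\le v$, then
\[
P\Big(\max_r\sum_{i\le r}\xi_i\ge x\Big)\le(ev/(xy))^{x/y}.
\]
Apply it under $P_0$ to $\pm\epsilon^X1\{\pm\epsilon^X\le y\}$, with $x=\eta kh^{1/4}$ and $y=x/3$. The $P_0$-probability that $\zeta^X_{mk}>\eta h^{1/4}$ while all the errors up to time $t$ are at most $y$ in size is $O(h^{3/2})$. There are $O_p(1/h)$ values of $m$, and $\max_i\zeta^X_i\le3\max_m\zeta^X_{mk}$. Since $y$ is of order $b_n^{-3/8}$, [N2] completes the proof. \qed

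\section{Proof of Lemma \ref{ui}}\label{pf2}

We keep the blocks of Section \ref{pf1}. Put $\bar\omega_m=\omega_{m-3}+\dots+\omega_m$, with $\omega_m=0$ for $m\le0$. Let $s\le t$ belong to $B_m\cap(T^{q-1},T^q]$. Every block contains $k$ points of each sequence. Hence all the nonnegative times $\tau_{ab}(s)$ lie in the closure of $B_{m-3}\cup\dots\cup B_m$.

Put $\widetilde\sX(i)=\sum_{\alpha,a}\gamma^\alpha_aV^{1+\alpha}_{S^{i-k+a}}$. The part of it that involves the exogenous errors is $\sum_a\gamma^0_a\epsilon^X_{S^{i-k+a}}$. By \eqref{gam} and \eqref{H},
\[
H^{(3)}_s=X_s-\sum_b\gamma^0_b\,\widetilde\sX(\nu(T^{q-b-1})),\qquad
H^{(4)}_s=\sum_b\gamma^1_b\big\{\widetilde\sX(\nu(T^{q-1}))-\widetilde\sX(\nu(T^{q-b-1}))\big\}.
\]
With truncated errors these formulas give $|H_s|\le C(\omega_*+h^{-1/8})$, which is the last assertion of (c).

For $r\ge0$ we have
\[
\sum_a|\gamma^\alpha_{a+r}-\gamma^\alpha_a|\le C(1\wedge r/k),\qquad\sum_a|\gamma^0_{a+r}-\gamma^0_a|^2\le Ch(1\wedge r/k)^2.
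\]
Put $\varpi_q=1\wedge k^{-1}\{\nu(T^{q-1})-\nu(T^{q-k})\}$. Minkowski's inequality then gives
\begin{equation}\label{Hbound}
E_0|H^{(3)}_s|^2\le C(\bar\omega_m^2+h),\qquad E_0|H^{(4)}_s|^2\le C(\bar\omega_m^2+h)\varpi_q^2.
\end{equation}

The factor $\varpi_q$ neutralizes bursts of observations. Indeed,
\begin{equation}\label{burst}
\sum_{q:T^q\in B_m}\varpi_q^2\le2k.
\end{equation}
This is clear if $B_m$ has exactly $k$ points of $T$. Otherwise it has exactly $k$ points of $S$. The first $k$ values of $q$ then contribute at most $k$. For the others, $(T^{q-k},T^{q-1}]\subset B_m$, and each point of $S$ lies in at most $k$ of these intervals. So they too contribute at most $k$.

By \eqref{Hbound}, \eqref{burst} and their symmetric versions,
\[
E_0\int f_nd\mathcal E_n\le Ch^{-1}\sum_m(\bar\omega_m^2+h)z_m,\qquad\text{where }z_m=\Big(\int_{B_m\cap[0,t]}f_nd\mm_n\Big)\wedge(L_m+Ch).
\]
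For $A\ge1$, the Cauchy-Schwarz inequality bounds the right side by
\begin{equation}\label{CS}
C\Big(h^{-1}\sum_m(\bar\omega_m^4+h^2)\Big)^{1/2}\Big(A\int f_nd\mm_n+h^{-1}\sum_mL_m^21\{L_m>Ah\}\Big)^{1/2}.
\end{equation}
The first factor is tight by Lemma \ref{blocks}. Taking $f_n=1$ proves (a). To prove (b), choose first $A$ large by Lemma \ref{blocks} and then $\eta'$ small, and use Markov's inequality under $P_0$.

For (c), let primes denote the objects built from the truncated errors. The difference $\epsilon-\epsilon'$ has conditional variance at most $\eta_n$, where $\eta_n\to0$ is deterministic. We have
\[
\bM^n-\bM'^n=h^{-1/2}\int(H-H')^\top dV+h^{-1/2}\int H'^\top d(V-V').
\]
The process $H-H'$ satisfies \eqref{Hbound} with an extra factor $\eta_n$. So the measure $\mathcal E_n$ built from it has mass $o_p(1)$ on $[0,t]$. This controls the drift part of the first integral by the Cauchy-Schwarz inequality, and its continuous martingale part by Lenglart's inequality.

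What remains are sums over the sampling times, which are martingales under $P_0$. By Doob's inequality and the bound \eqref{CS}, their squared suprema have $E_0$-expectation $O_p(\eta_n)$. \qed

\section{Proof of Lemma \ref{bracket}}\label{pf3}

Fix $t$, a large constant $K$, and a number $\delta>0$ which is small in terms of $K$. We shall let $n\to\infty$, then $\delta\to0$, and finally $K\to\infty$. Constants $C_K$ and $O_K(\cdot)$ do not depend on $\delta$, and all the estimates are for $n$ large in terms of $K$ and $\delta$. Inside integrals, $r=r(s)$ is the index of the cell that contains $s$. The last, incomplete cell of $[0,t]$ is negligible throughout.

\medskip\noindent\textit{Step 1: good cells.} Let $\Theta=(1/G^1,1/G^2,\cc,\bC)$, with the maximum norm, and put
\[
\Theta^n_r=(1/G^1_r,1/G^2_r,\cc_r,\bC_r):=(\delta h)^{-1}\int_{\Delta_r}(b_ndN^1,b_ndN^2,\cc\,ds,d\bC^n).
\]
Quantities with an index $r\le0$ are zero. By [S1] and Lebesgue's differentiation theorem, for each fixed $l\ge0$,
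\begin{equation}\label{L1}
\int_0^t|\Theta^n_{r-l}-\Theta_s|\,ds\to^p0.
\end{equation}
Choose a continuous function $\qq(\Theta)$ with values in $[0,1]$ which is $1$ when $|\Theta|\vee G^1\vee G^2\le K$, and $0$ when $|\Theta|\vee G^1\vee G^2\ge2K$. Let $\bar l=\lceil(4\theta K+1)/\delta\rceil$. Put $\qq_r=\qq(\Theta^n_r)$ if $r>\bar l$ and $|\Theta^n_{r-l}-\Theta^n_r|\le\delta$ for all $0\le l\le\bar l$, and put $\qq_r=0$ otherwise. A cell is \textit{good} if $\qq_r>0$. The $\qq_r$ are $\mathcal F^{(0)}$-measurable, and by \eqref{L1},
\[
\int_0^t(1-\qq_r)\,d\mm_n\to^p\int_0^t(1-\qq(\Theta_s))(\cc_s+1/G^1_s+1/G^2_s)\,ds.
\]
The limit does not depend on $\delta$ and tends to $0$ as $K\to\infty$. By Lemma \ref{ui}(b), for every $\eta>0$,
\begin{equation}\label{bad}
\lim_{K\to\infty}\sup_\delta\limsup_{n\to\infty}P\Big(\int_0^t(1-\qq_r)\,d\mathcal E_n>\eta\Big)=0.
\end{equation}

\noindent\textit{Step 2: the integrand on a good cell.} Consider the martingale
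\[
h^{-1/2}\int_0^\cdot1\{u\in\Delta_r,\ \mm_n(\Delta_r\cap[0,u))\le9K\delta h\}\,dM_u.
\]
Let $D_r$ be its final value and $D^*_r$ the supremum of its norm. It involves at most $9K\delta/h+2$ errors, each bounded by $2h^{-1/8}$. The Burkholder-Davis-Gundy inequality for its continuous part, and the Doob and Rosenthal inequalities under $P_0$ for the rest, give
\begin{equation}\label{four}
E(D^*_r)^4\le C_K\delta^2.
\end{equation}
If $\Delta_r$ is good, the restriction on $\mm_n$ is inactive on $\Delta_{r-\bar l},\dots,\Delta_r$.

Each of these cells then contains $\delta(1+O_K(\delta))/(hG^1_r)$ points of $S$ and $\delta(1+O_K(\delta))/(hG^2_r)$ points of $T$. Counting backwards from $s\in\Delta_r$, we find
\begin{equation}\label{look}
s-\tau_{ab}(s)=h\{x_{ab}+O_K(\delta)\},\qquad x_{ab}=\theta\{(1-a/k)G^1_r+(b/k)G^2_r\}\le4\theta K.
\end{equation}
In particular $\tau_{ab}(s)$ lies in one of those cells. Put $D^{**}_r=\max_{0\le l\le\bar l}D^*_{r-l}$. Only $O_K(1)$ cells are misplaced if we write
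\[
h^{-1/2}(V_{s-}-V_{\tau_{ab}(s)})=\sum_{l=1}^{\bar l}1\{l\delta<x_{ab}\}D_{r-l}+O_K(D^{**}_r+\varepsilon_n).
\]
The term $\varepsilon_n$ accounts for the drift. Its square is the largest integral of $|\mathsf a|^2$ over $\bar l+1$ consecutive cells in $[0,t+1]$, so $\varepsilon_n\to0$ a.s.

Let $\varphi_{\alpha\beta}$ be defined by \eqref{phi} with $\psi^{-2}g(u)g(v)$ replaced by $g_\alpha(u)g_\beta(v)$. Then $\sum_{a,b}\gamma^\alpha_a\gamma^\beta_b1\{x<x_{ab}\}-\varphi_{\alpha\beta}(x)\to0$, uniformly in $x>0$ and $G^1_r,G^2_r\in[1/(2K),2K]$. For $H^{(1)}$ and $H^{(2)}$ the same computation gives $\varphi_{\alpha\beta}(-x)$.

For $x>0$, let $\Phi(x)$ be the $4\times4$ matrix with entries
\[
\Phi^{1+\alpha,3+\beta}(x)=\varphi_{\alpha\beta}(x),\qquad\Phi^{3+\beta,1+\alpha}(x)=\varphi_{\alpha\beta}(-x),
\]
and zeros elsewhere. It is bounded and continuous in $(x,G^1,G^2)$. We write $\Phi_r$ or $\Phi_s$ according to where $G^1,G^2$ are evaluated. We have shown that on good cells
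\[
|h^{-1/2}H_s-\widehat H_r|\le C_K(D^{**}_r+\varepsilon_n),\qquad\text{where }\widehat H_r=\sum_{l=1}^{\bar l}\Phi_r(l\delta)^\top D_{r-l}.
\]
This is a pathwise inequality, so it is irrelevant that $\tau_{ab}(s)$ is not a stopping time. By \eqref{four}, $E(D^{**}_r)^2\le C_K(\bar l\delta^2)^{1/2}\le C_K\delta^{1/2}$. A good cell has $\mm_n$-mass at most $6K\delta h$. Therefore, for every $\eta>0$,
\begin{equation}\label{approx}
\lim_{\delta\to0}\limsup_{n\to\infty}P\Big(\int_0^t\qq_r|h^{-1/2}H_s-\widehat H_r|^2\,\mm_n(ds)>\eta\Big)=0.
\end{equation}

\noindent\textit{Step 3: averaging.} Let $(\Xi_r)$ be a sequence of martingale differences with second moments bounded uniformly in $r$ and $n$. Let $f^n\to f$ in $L^2(0,t)$ in probability, with no adaptedness assumed. Then
\begin{equation}\label{weak}
\int_0^tf^n_s\,\Xi_{r(s)}\,ds\to^p0.
\end{equation}
Indeed, $\int_0^t|\Xi_r|^2ds$ is tight and $E|\int_0^u\Xi_r\,ds|^2=O(h)$ for each $u$. It then suffices to approximate $f$ in $L^2$ by its averages over dyadic intervals.

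For $1\le l,l'\le\bar l$ we apply \eqref{weak} to the entries of $D_{r-l}D_{r-l'}^\top-1\{l=l'\}\widehat\bC_{r-l}$. Here $\widehat\bC_r$ is the integral against $h^{-1}d\bC^n$ of the indicator that defines $D_r$. If $\Delta_r$ is good, then $\widehat\bC_{r-l}=\delta\bC_{r-l}$. The coefficients $\qq_r\Phi_r(l'\delta)\bC_r\Phi_r(l\delta)^\top$ are bounded, and they converge in measure by \eqref{L1}. We obtain
\[
\int_0^t\qq_r\widehat H_r^\top d\bC^n\widehat H_r\to^p\int_0^t\qq(\Theta_s)\,\delta\sum_{l\ge1}\tr\big[\Phi_s(l\delta)\bC_s\Phi_s(l\delta)^\top\bC_s\big]ds.
\]
As $\delta\to0$, the right side tends to $\int_0^t\qq(\Theta_s)v_sds$, where
\[
v_s=\int_0^\infty\tr[\Phi_s(x)\bC_s\Phi_s(x)^\top\bC_s]\,dx\ge0.
\]
The map $F\mapsto(\int_0^t\qq_rF^\top d\bC^nF)^{1/2}$ is a seminorm, and its square is at most $C\int_0^t\qq_r|F|^2d\mm_n$. By \eqref{approx}, we may therefore replace $\widehat H$ by $h^{-1/2}H$ in the iterated limit. Lemma \ref{ui}(a) now shows that $\int_0^t\qq(\Theta_s)v_sds$ is tight uniformly in $K$, so $\int_0^tv_sds<\infty$ by Fatou's lemma. Letting $K\to\infty$ and using \eqref{bad}, we get $h^{-1}\int_0^tH^\top d\bC^nH\to^p\int_0^tv_sds$.

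It remains to identify $v$. Expanding the trace, with all indices in $\{0,1\}$, gives
\[
v=\sum_{\alpha,\beta,\alpha',\beta'}\int_{\mathbb R}\varphi_{\alpha\beta}(x)\big\{\varphi_{\alpha'\beta'}(x)\bC^{1+\alpha,1+\alpha'}\bC^{3+\beta,3+\beta'}+\varphi_{\alpha'\beta'}(-x)\bC^{1+\alpha,3+\beta'}\bC^{1+\alpha',3+\beta}\big\}dx.
\]
Integration by parts in $u$ and $v$ in \eqref{phi} shows that $\hat\varphi_{\alpha\beta}(z)=(izG^1)^\alpha(-izG^2)^\beta\hat\varphi(z)$. Plancherel's identity now turns the last display into \eqref{avar}. This proves (a).

\medskip\noindent\textit{Step 4: proof of} (b). For any measurable set $I\subset[0,t]$,
\[
h^{-1/2}\int_I|H_s||\mathsf b_s|\,ds\le\mathcal E_n([0,t])^{1/2}\Big(\int_I|\mathsf b_s|^2\cc_s^{-1}ds\Big)^{1/2}.
\]
By Lemma \ref{ui}(a), it therefore suffices to treat a fixed $u$ and a bounded $\mathsf b$. By \eqref{bad}, \eqref{approx} and the Cauchy-Schwarz inequality, we may replace $h^{-1/2}H$ by $\qq_r\widehat H_r$. This process is constant on cells, so we may then replace $\iota\mathsf b$ by its averages over cells. By Lemma \ref{weights}(b), these averages converge boundedly in measure to $\operatorname{diag}(1,\pi^1,1,\pi^2)\mathsf b$. The claim follows from \eqref{weak} applied to the entries of $D_{r-l}$, $1\le l\le\bar l$. \qed

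\section{Proof of Proposition \ref{dur} and Theorem \ref{refresh}}\label{pf4}

\begin{lem}\label{marks}
For each $n$, let $(\mathcal A_j)$ be a discrete filtration, let $\tau_j\ge0$ be $\mathcal A_j$-measurable, and let $\xi_j\ge0$ be $\mathcal A_{j+2}$-measurable. Suppose that $b_n\sum_{j:\tau_j\le t}E[\xi_j^\rho|\mathcal A_j]$ is tight for some $\rho\in(1,2]$ and all $t$. Then $b_n\sum_j(\xi_j-E[\xi_j|\mathcal A_j])\dirac_{\tau_j}\lto0$.
\end{lem}

\begin{proof}
Treating even and odd $j$ separately, we have martingale differences. By predictable stopping we may assume that the tight sum is bounded by a constant $K$. Let $Y_r$ be the sum of the differences with $\tau_j\in\Delta_r$. Burkholder's inequality gives $\sum_rE|Y_r|^\rho\le CK/b_n$. By H\"older's inequality,
\[
b_n\sum_{r\le t/(\delta h)}E|Y_r|\le b_n(t/(\delta h))^{1-1/\rho}(CK/b_n)^{1/\rho}=O(h^{1-1/\rho}).\qedhere
\]
\end{proof}

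\begin{proof}[Proof of Proposition \ref{dur}]
We may assume $\rho\le2$. Sums run over $j\ge1$ with $R^{j-1}\le t$. We first show that there are $O_p(1/b_n)$ such indices. Restrict to $j\le K/b_n$. Lenglart's inequality gives $\sum\Gamma_j^\rho=O_p(b_n^{\rho-1})$, so $\sum\Gamma_j\le t+o_p(1)$. On the other hand, Lemma \ref{marks} and [D](ii) show that $\sum\Gamma_j\ge b_n\sum G^n_{R^{j-1}}-o_p(1)$, where $G^n\to G$ is the sequence in the definition of tracking. As $\sup_{s\le t}1/G^n_s$ is tight and $K$ is arbitrary, the bound on the number of indices follows.

Consequently $\sum\Gamma_j^\rho=O_p(b_n^{\rho-1})$ without the restriction. Thus $\sum\Gamma_j^2=O_p(b_n^{2-2/\rho})$, which proves the last assertion of the proposition.

We shall use the following observation. Suppose that the $j$-th mass of a measure lies in $[R^{j-2},R^j]$ and is at most $O_p(b_n)+2(\Gamma_{j-1}+\Gamma_j)$, uniformly in $j$. Then
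\begin{equation}\label{move}
\text{redistributing each mass within $[R^{j-2},R^j]$ does not affect convergence in the sense $\lto$.}
\end{equation}
Indeed, only $O(1/h)$ of these intervals contain an endpoint of a cell. By the Cauchy-Schwarz inequality and [D](iii), their total mass is $O_p(h)+O(h^{-1/2})o_p(h^{1/2})=o_p(1)$.

By \eqref{move}, $\sum\Gamma_j\dirac_{R^{j-1}}\lto1$. Lemma \ref{marks} then gives $b_n\sum G^n_{R^{j-1}}\dirac_{R^{j-1}}\lto1$, since the exceptional indices carry mass $O_p(b_n)$. Multiplying by $1/G^n$ and using Lemma \ref{weights}(a), we obtain $b_n\sum\dirac_{R^j}\lto1/G$.

For [S2], let $\Gamma'_j=\Gamma_j\wedge h^{1/2}$. By [D](iii), with probability tending to one $\Gamma'_j=\Gamma_j$ for all our indices. The sum $h^{-1}\sum\Gamma_j'^2$ tends to zero and its terms are at most $1$, so its compensator also tends to zero. Let $Y_m$ be the sum of $\Gamma'_j-E[\Gamma'_j|\mathcal H^n_{R^{j-1}}]$ over our indices with $(m-1)k<j\le mk$. Lenglart's inequality gives $\sum_mY_m^2=o_p(h)$. By [D](i), the length of $(R^{(m-1)k},R^{mk}]\cap[0,t]$ is at most $|Y_m|+O_p(h)$, uniformly in $m\ge1$. The initial interval has length $o_p(h^{1/2})$. Since $\cc$ is locally bounded, [S2] follows.
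\end{proof}

\begin{proof}[Proof of Theorem \ref{refresh}]
We apply Theorem \ref{main} to $(\widehat S^j)$ and $(\widehat T^j)$. If $Z^X=Z^Y=0$, take $\iota^X=\iota^Y=1$. Otherwise take the predictable processes of [E](ii), which may be chosen with values in $\{0,1\}$. With probability tending to one, the retained data up to time $t$ then have the form \eqref{data}.

For $j\ge1$, both $\widehat S^j$ and $\widehat T^j$ belong to $(R^{j-1},R^j]$. So Proposition \ref{dur} and \eqref{move} give [S2], and also [S1](i) with $G^1=G^2=G$.

Next we apply Lemma \ref{marks} to the four sequences of marks
\[
1\{\widehat S^j=\widehat T^j\},\qquad|\check I^j|/b_n,\qquad|\check J^j|/b_n,\qquad|\check I^j*\check J^j|/b_n\qquad(j\ge2).
\]
We take $\tau_j=R^{j-1}$, $\widehat S^{j-1}$, $\widehat T^{j-1}$, $R^{j-1}$ respectively, and $\mathcal A_j=\mathcal H^n_{\tau_j}$. For the last sequence, the moment condition follows from $|\check I^j*\check J^j|\le\Gamma_{j-1}+\Gamma_j$. The intersection of $\bigcup\check I^j$ and $\bigcup\check J^j$ is the union of the sets $\check I^j*\check J^j$. Together with \eqref{move} and Lemma \ref{weights}(a), this gives [S1](ii)--(iii) with
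\[
\upsilon^{ll}=\Psi^{ll}/G,\qquad\upsilon^{12}=\chi\Psi^{12}/G,\qquad\pi^l=F^l/G,\qquad\pi^{12}=F^{1*2}/G.
\]
When $Z^X=Z^Y=0$, only the first sequence of marks is needed.
\end{proof}

\section{Proof of Propositions \ref{sharp} and \ref{counter}}\label{pf5}

\begin{proof}[Proof of Proposition \ref{sharp}]
In each part, sufficiency follows from Theorem \ref{main} and Section \ref{examples}. We prove necessity.

(a) We have $PHY^\circ_t=\iint\mathcal K_t(u,s)\,dX_u\,dY_s$ with a deterministic kernel. Let $u\in(S^{p-1},S^p]$ and $s\in(T^{q-1},T^q]$ both lie between $S^k\vee T^k$ and $t-\eta$, where $\eta>0$ is fixed. For large $n$,
\[
\mathcal K_t(u,s)=\sum_{a,b}\gamma^0_a\gamma^0_b\,1\{S^{p-a}<T^{q-b+k},\ T^{q-b}<S^{p-a+k}\}.
\]
Counting points as in \eqref{look} shows that $\mathcal K_t(s-xh,s)\to\varphi_s(x)$ locally in measure on $(0,t)\times\mathbb R$.

The fourth moment of a bilinear form in independent Gaussian vectors is at most nine times its squared variance. So convergence in law implies convergence of the variances:
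\[
h^{-1}\iint\mathcal K_t^2\to\int_0^t\int\varphi_s(x)^2dx\,ds<\infty.
\]
Applying Fatou's lemma on $\{|x|\le A\}$, we conclude that
\begin{equation}\label{tail}
\lim_{A\to\infty}\limsup_nh^{-1}\iint_{|u-s|>Ah}\mathcal K_t(u,s)^2\,du\,ds=0.
\end{equation}

Suppose that $u$ and $s$ lie in a stretch of at most $\varepsilon k$ consecutive intervals of $S$. Then the indicator above can vanish, for $\gamma^0_b\ne0$, only if $a\le\varepsilon k$ or $a\ge(1-\varepsilon)k$. Hence $\mathcal K_t(u,s)\ge1/2$ for a small fixed $\varepsilon$. Compute $L^S_m$ with the horizon $t-1$. If $L^S_m>A'h$, where $A'$ is large in terms of $A$ and $\varepsilon$, the corresponding interval contains such a stretch after time $S^k\vee T^k$, of length at least $\varepsilon L^S_m/C$. This stretch contributes at least $\varepsilon^2(L^S_m)^2/C$ to the integral in \eqref{tail}. The same argument applies to $T$, and [S2] follows.

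(b) Between two sampling times $PHY^n$ is constant, while $[X,Y]$ grows at unit speed. The longest gap in $[0,1]$ is $o_p(1)$, so convergence to a continuous process forces it to be $o_p(n^{-1/4})$. With probability tending to one, the first $\lfloor n/(2E\mathsf d_1)\rfloor$ gaps lie in $[0,1]$. Hence $nP(\mathsf d_1>\eta n^{3/4})\to0$ for every $\eta>0$, which is the stated condition.

(c) Write $\epsilon_p$ for the error at time $p/n$, and suppose that the tail condition fails. Then for some $\eta>0$, along a subsequence and with probability bounded away from zero, there is an index $p\in[n/2,n]$ with $|\epsilon_p|>\eta n^{3/8}$. Take the first such $p$, and condition on $p$ and $\epsilon_p$. The other errors are then independent, with bounded variances and with means $O(n^{-3/8})$. Thus
\[
\overline\sX^i=\{g((p-i)/k)-g((p-i+1)/k)\}\epsilon_p+O_{L^2}(h^{1/2}).
\]
Choose $x\in(0,1)$ with $g(x)\ne0$. Between the times $(p-1)/n$ and $(p+k-\lfloor xk\rfloor)/n$, the estimator gains $O(k^2)$ terms. The coefficients of $\epsilon_p^2$ telescope, so its increment is
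\[
\{g(\lfloor xk\rfloor/k)\,\epsilon_p/(\psi k)\}^2+O_p(|\epsilon_p|h^{3/2})+O_p(h).
\]
Since $|\epsilon_p|h\ge\eta h^{1/4}$, the first term dominates and is at least a positive multiple of $h^{1/2}$. The normalized error therefore moves by an amount bounded away from zero within a time $O(h)$. This rules out a continuous limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
(a) Starting at time $0$, take a cluster of $2k$ observations with spacing $b_n^4$. After the last of them, wait until $X$ has moved by $-h^{1/2}$ or $2h^{1/2}$, then start the next cluster, and so on. Let $\xi_m$ and $\lambda_m$ be the displacement and the duration of the $m$-th wait. The pairs $(h^{-1/2}\xi_m,h^{-1}\lambda_m)$ are i.i.d., their law does not depend on $n$, and they have exponential moments. We have
\[
E\lambda_m=E\xi_m^2=2h,\qquad3E[\lambda_m\xi_m]=E\xi_m^3=2h^{3/2}.
\]
So [S2] holds. By the renewal theorem, [S1](i) holds on all the coarser scales, with $G^l=1/\theta$.

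Away from the edges, the square of a return has coefficient $1$ in $PHY^\circ$. The product of two returns whose indices differ by $2k$ or more has coefficient $0$. The returns inside the clusters have total absolute value $O_p(b_n)$. Hence
\[
PHY^n_1-1=\sum_{m\le m_n}(\xi_m^2-\lambda_m)+O_p(h),\qquad X_1=\sum_{m\le m_n}\xi_m+o_p(1),
\]
where $m_n$ is the number of completed waits and $hm_n\to^p1/2$. By Anscombe's theorem, $(h^{-1/2}(PHY^n_1-1),X_1)$ is asymptotically Gaussian with covariance
\[
(2h)^{-1}h^{-1/2}E[(\xi_1^2-\lambda_1)\xi_1]=2/3.
\]
A limit of the form $\int_0^1w\,d\widetilde W$ would be conditionally symmetric given $X_1$, which is incompatible with this.

(b) Let $Y$, $Z^X$ and $W$ be independent Brownian motions. Let $X=Z^Y=0$, with no exogenous noise, and let $\mathbf H^n=\mathbf F$ be the Brownian filtration. Put $S^i=ib_n$ and $T^0=b_n/2$. Given $T^j$, let $\zeta_j$ and $\zeta'_j$ be the increments of $Z^X$ and $W$ over $[T^j+3b_n/2,T^j+2b_n]$, and set
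\[
T^{j+1}=\begin{cases}T^j+2b_n&\text{if }\zeta_j\sin Y_{T^j}+\zeta'_j\cos Y_{T^j}>0,\\T^j+3b_n&\text{otherwise.}\end{cases}
\]
Given $\mathcal F_{T^j}$, each case has probability $1/2$. We have $R^j=\widehat T^j=T^j$ and $\check I^{j+1}=(T^j-b_n/2,T^j+b_n/2]$. So [D] and [E](i) hold with $G=F^2=5/2$ and $F^1=F^{1*2}=1$, and $\chi=0$. By Proposition \ref{dur}, the original times satisfy the hypotheses of Theorem \ref{main}.

The $p$-th retained observation of the first asset is $U_p=h^{-1}(Z^X_{\widehat S^p}-Z^X_{\check S^p})$. In the first case above, $U_{j+2}$ contains $\zeta_j/h$. Therefore
\[
E[U_{j+2}|\mathcal F_{T^j}]=\mu(Y_{T^j}),\qquad\text{where }\mu(y)=\sin(y)/(2\sqrt\pi).
\]
Write $U_p=\mu(Y_{\widehat S^p})+e_p+\eta_p$, where $\eta_p=U_p-\mu(Y_{T^{p-2}\vee0})$ and $e_p=O_{L^2}(h)$. The estimator is linear in the first series of data. By Theorem \ref{refresh} without noise, the first term contributes $[\mu(Y),Y]_t+o_p(1)$, which is the stated limit. The second term contributes $O_p(k^{-2}\cdot k^3\cdot h\cdot h^{1/2})=o_p(1)$.

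It remains to treat $\eta$. The variable $\eta_p$ is bounded in $L^4$, measurable at time $T^p$, and centered given $\mathcal F_{T^{p-2}}$. Hence its pre-averages are $O_{L^4}(h^{1/2})$. Moreover, $\eta_p(Y_{T^q}-Y_{T^{q-1}})$ is centered given $\mathcal F_{T^{(p\wedge q)-2}}$. This is clear for $q\le p-2$. For $q\ge p-1$, condition on the whole of $Z^X$ and $W$, and on $Y$ up to time $T^{q-1}$.

Here the $\bar K^{ij}$ are deterministic, because $\widehat S^j<\widehat T^j<\widehat S^{j+1}$. Group the terms of the estimator according to $\lfloor(i\vee j)/k\rfloor$. There are $O(k)$ groups, and in each the sum of the absolute values is $O_{L^2}(h)$. The group sums split into a bounded number of martingale difference sequences. By Doob's inequality the complete groups contribute $O_p(h^{1/2})$. So do the at most two incomplete ones, since the largest group is $O_p((kh^2)^{1/2})$. This completes the proof.
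\end{proof}

\begin{thebibliography}{99}
\bibitem{BNHLS} O.E. Barndorff-Nielsen, P.R. Hansen, A. Lunde and N. Shephard. Multivariate realised kernels: consistent positive semi-definite estimators of the covariation of equity prices with noise and non-synchronous trading. \textit{J. Econometrics} 162 (2011), 149--169.
\bibitem{CKP} K. Christensen, S. Kinnebrock and M. Podolskij. Pre-averaging estimators of the ex-post covariance matrix in noisy diffusion models with non-synchronous data. \textit{J. Econometrics} 159 (2010), 116--133.
\bibitem{CPV} K. Christensen, M. Podolskij and M. Vetter. On covariation estimation for multivariate continuous It\^o semimartingales with noise in non-synchronous observation schemes. \textit{J. Multivariate Anal.} 120 (2013), 59--84.
\bibitem{Fr} D.A. Freedman. On tail probabilities for martingales. \textit{Ann. Probab.} 3 (1975), 100--118.
\bibitem{Fu} M. Fukasawa. Realized volatility with stochastic sampling. \textit{Stochastic Process. Appl.} 120 (2010), 829--852.
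\bibitem{GJ} A. Gloter and J. Jacod. Diffusions with measurement errors. I. Local asymptotic normality. \textit{ESAIM Probab. Stat.} 5 (2001), 225--242.
\bibitem{HY05} T. Hayashi and N. Yoshida. On covariance estimation of non-synchronously observed diffusion processes. \textit{Bernoulli} 11 (2005), 359--379.
\bibitem{HY11} T. Hayashi and N. Yoshida. Nonsynchronous covariation process and limit theorems. \textit{Stochastic Process. Appl.} 121 (2011), 2416--2454.
\bibitem{J97} J. Jacod. On continuous conditional Gaussian martingales and stable convergence in law. \textit{S\'eminaire de Probabilit\'es XXXI}, Lecture Notes in Math. 1655 (1997), 232--246.
\bibitem{JLMPV} J. Jacod, Y. Li, P.A. Mykland, M. Podolskij and M. Vetter. Microstructure noise in the continuous case: the pre-averaging approach. \textit{Stochastic Process. Appl.} 119 (2009), 2249--2276.
\bibitem{JP} J. Jacod and P. Protter. \textit{Discretization of Processes}. Springer, 2012.
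\bibitem{JS} J. Jacod and A.N. Shiryaev. \textit{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
\bibitem{K} Y. Koike. Limit theorems for the pre-averaged Hayashi-Yoshida estimator with random sampling. arXiv:1302.4887 (2013). Numbering refers to the arXiv text.
\bibitem{K2} Y. Koike. Central limit theorems for pre-averaging covariance estimators under endogenous sampling times. arXiv:1305.1229 (2013).
\bibitem{K3} Y. Koike. Time endogeneity and an optimal weight function in pre-averaging covariance estimation. \textit{Stat. Inference Stoch. Process.} 20 (2017), 15--56. arXiv:1403.7889.
\bibitem{LZZ} Y. Li, Z. Zhang and X. Zheng. Volatility inference in the presence of both endogenous time and microstructure noise. \textit{Stochastic Process. Appl.} 123 (2013), 2696--2727.
\bibitem{PV} M. Podolskij and M. Vetter. Estimation of volatility functionals in the simultaneous presence of microstructure noise and jumps. \textit{Bernoulli} 15 (2009), 634--658.
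\end{thebibliography}

\end{document}
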